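# Cluster automorphisms and unistructurality from the Laurent phenomenon alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Schiffler and Shramchenko proved that, for cluster algebras that are of Dynkin or Euclidean type, of rank 2, or unistructural, the cluster automorphisms are exactly the automorphisms of the ambient field that permute the cluster variables. Cao and Li removed the hypotheses, using Laurent positivity and results derived from scattering diagrams. We give a short proof for all skew-symmetrizable cluster algebras with trivial coefficients. Its only outside input is the Laurent phenomenon. The same argument proves unistructurality and the denominator criterion for compatibility.

## 1. Introduction

### Setting

Let $\mathcal F$ be a field of rational functions in $n$ variables over $\mathbb Q$. Write $[n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$.

A *chart* is an $n$-tuple $\mathbf x$ that generates $\mathcal F$ over $\mathbb Q$. Its entries are then algebraically independent. Let $\langle\mathbf x\rangle$ be the multiplicative group generated by the $x_i$, and put $L(\mathbf x)=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The units of $L(\mathbf x)$ are $\pm\langle\mathbf x\rangle$.

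A *seed* $(\mathbf x,B)$ consists of a chart and a skew-symmetrizable integer $n\times n$ matrix. Quivers correspond to skew-symmetric matrices. The mutation $\mu_k$ is the involution on seeds that replaces $x_k$ by $x_k'$ and $B$ by $B'$, where

$$x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+},\tag{1}$$

$$b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}\tag{2}$$

Fix an initial seed, and consider all seeds obtained from it by mutation and relabelling. Their charts are the *clusters*, and the entries of clusters form the set $\mathcal X$ of *cluster variables*. The cluster algebra $\mathcal A$ is the ring generated by $\mathcal X$. Its *exchange graph* has the unordered clusters as vertices and the mutations as edges.

A *cluster automorphism* [ASS12] is a ring automorphism $f$ of $\mathcal A$ that maps some cluster $\mathbf x$ to a cluster and satisfies $f(\mu_k\mathbf x)=\mu_k(f(\mathbf x))$ for all $k$.

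We use two facts, valid for every cluster algebra, every cluster $\mathbf x$ and every cluster variable $w$.

* **(L)** $w\in L(\mathbf x)$. This is the Laurent phenomenon [FZ02, Theorem 3.1].
* **(S)** $w$ is a quotient of two nonzero polynomials in $\mathbf x$ with nonnegative coefficients. This is immediate, because (1) involves no subtraction.

### Results

**Theorem A.** *Let $\mathcal A$ be any cluster algebra as above.*

1. *$\mathcal A$ is unistructural: any seed that generates the same set $\mathcal X$ of cluster variables generates the same clusters and the same exchange graph.*
2. *A map $f:\mathcal A\to\mathcal A$ is a cluster automorphism if and only if it is the restriction of an automorphism of $\mathcal F$ that permutes $\mathcal X$.*

Part 2 contains the main theorem of [ASS14] (Theorem 1.3; we use the arXiv numbering), with no hypothesis on the type.

We deduce Theorem A from a criterion for recognizing clusters. Call a chart $\mathbf y$ *positive* if every cluster variable lies in $L(\mathbf y)$ and takes positive values on the orthant $\mathbf y\in\mathbb R_{>0}^n$. Clusters are positive charts, by (L) and (S).

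**Theorem B.** *A positive chart consisting of cluster variables is a cluster.*

The same lemmas give the following statement, which contains the other principal result of [ASS14] (Theorem 1.5).

**Theorem C.** *For cluster variables $z$ and $w$, the following are equivalent.*

1. *Some cluster contains both $z$ and $w$.*
2. *For every cluster containing $z$, the Laurent expansion of $w$ has no $z$ in its denominator.*
3. *For some cluster containing $z$, the Laurent expansion of $w$ has no $z$ in its denominator.*

### Previous work

The proof in [ASS14] uses cluster categories, cluster characters, a denominator theorem of Buan, Marsh and Reiten, an analysis of tubes, and Laurent positivity. That paper also establishes unistructurality in Dynkin type and in rank 2. Unistructurality was then proved in type $\widetilde{\mathbb A}$ by Bazier-Matte [B16], and for unpunctured surfaces by Bazier-Matte and Plamondon [BP18].

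The best previous results are those of Cao and Li. They proved Theorem A in [CL20b] and Theorem C in [CL20a]. They also allow coefficients, which neither [ASS14] nor this paper considers. Their proof of Theorem A is the simplest we know. Its last step is short, but it depends on:

* Laurent positivity [LS15, GHKK18];
* the "enough $g$-pairs property", proved in [CL20a] from the scattering diagrams of [GHKK18] and a theorem of Muller [M16];
* the fact that $g$-vectors determine cluster monomials;
* the positivity of denominator vectors, and the theorem that pairwise compatible variables lie in a common cluster [CL20a].

A closely related theorem of Qin [Q24] says that freezing operators preserve localized cluster monomials. Its proof also relies on scattering diagrams, and Qin asks there whether a different approach exists.

### What is new

Theorems A and C are known. Our contribution is a proof from (L) alone, by way of Theorem B. It uses none of the results listed above, no sign-coherence, no representation theory and no division into types.

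We keep one idea of Cao and Li: find a monomial below a given cluster variable whose exponents are nonnegative away from the variables held fixed, and examine it in a second chart. Our Lemma 2 plays the role of [CL20b, Lemma 3.1]. The deformation in its proof is the principal coefficient construction of [FZ07] at a single vertex. Setting that coefficient to zero corresponds to Qin's freezing operator.

Two arguments replace the deep inputs. Scattering diagrams are replaced by the observation that a sum of nonnegative integers equal to $1$ has just one nonzero term (Step 3 of Lemma 2). Laurent positivity is replaced by polynomial interpolation (Step 4).

## 2. A single exchange

Let $\mathbf s$ be a chart, let $j\in[n]$, and put $H=\langle s_i:i\ne j\rangle$. An *exchange at $j$* produces a new chart $\mathbf s'$ by replacing $s_j$ with $s_j'=P/s_j$, where $P$ is a sum of two elements of $H$. Every mutation is an exchange.

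**Lemma 1.** *Let $\mathbf s\to\mathbf s'$ be such an exchange.*

*(a) If $m\in\langle\mathbf s\rangle\cap L(\mathbf s')$, then the exponent of $s_j$ in $m$ is nonnegative.*

*(b) Let $\mathbf u\to\mathbf u'$ be an exchange at $k$, with $\langle u_i:i\neq k\rangle=H$ and $u_k\in s_jH$. If $u_k'\in L(\mathbf s')$ and $s_j'\in L(\mathbf u')$, then $u_k'\in s_j'H$.*

*Proof.* Let $R=\mathbb Z[H]$, so that $L(\mathbf s')=R[(s_j')^{\pm1}]$. For $c\in\operatorname{Frac}R$ and $a\in\mathbb Z$, the element $c\,(s_j')^a$ lies in $L(\mathbf s')$ only if $c\in R$.

(a) Suppose $m=hs_j^{-a}=hP^{-a}(s_j')^a$ with $h\in H$ and $a>0$. Then $hP^{-a}\in R$, so $P$ is a unit of $R$. This is impossible, because $P$ takes the value $2$ when all variables are set to $1$.

(b) Write $u_k=hs_j$ and $u_k'=P^*/u_k$. Then $\rho=u_k'/s_j'=P^*/(hP)$ lies in $\operatorname{Frac}R$. The two hypotheses give $\rho\in R$ and $\rho^{-1}\in R$, so $\rho\in\pm H$. Setting all variables to $1$ shows that the sign is $+$. ∎

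## 3. A monomial below each cluster variable

Call a Laurent monomial in cluster variables *bounded* if it is bounded as a function on the orthant $\mathbf x\in\mathbb R_{>0}^n$, for some cluster $\mathbf x$. It is then bounded on the orthant of every positive chart, because all the $x_i$ are positive there.

Fix a seed $(\mathbf x,B)$ of $\mathcal A$. For $J\subseteq[n]$, a *$J$-seed* is a seed obtained from $(\mathbf x,B)$ by mutations in directions belonging to $J$. Its cluster $\mathbf s$ is a *$J$-cluster*. Note that $s_i=x_i$ for $i\notin J$.

**Lemma 2.** *Let $r\in K\subseteq[n]$ and $J=K\setminus\{r\}$. Let $w$ belong to a $K$-cluster. Then there are a $J$-cluster $\mathbf s$ and a Laurent monomial $m=\prod_i s_i^{g_i}$, with $g_j\ge0$ for all $j\in J$, such that $m/w$ is bounded.*

*Proof.* **Step 1: deform and take a limit.** Adjoin an index $0$ carrying a new variable $q$. Put $b_{r0}=1$ and $b_{0r}=-1$, and let the other new entries be zero. The enlarged matrix is skew-symmetrizable: give $0$ the same weight as $r$. So (L) and (S) apply to this seed of rank $n+1$.

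Mutate the enlarged seed in directions belonging to $K$. Write $(q,X_1,\dots,X_n)$ for the current cluster and $(b_{ij})$ for the current matrix. Setting $q=1$ in $\mathbf X$ recovers the corresponding $K$-cluster of $\mathcal A$.

We claim that each $X_i\in\mathcal F(q)$ has a finite value $u_i\in\mathcal F$ at $q=0$, that $\mathbf u$ is a chart, and that

$$x_r=\prod_{i=1}^n u_i^{\,b_{i0}}.\tag{3}$$

This holds initially. Assume it for the current seed and mutate at $k\in K$. Since $u_k\neq0$, we may set $q=0$ in (1). There are two cases.

* **Case I: $b_{k0}\ne0$.** Let $\varepsilon$ be the sign of $b_{k0}$. Then $b_{0k}$ has sign $-\varepsilon$, so exactly one term of (1) survives:
$$u_ku_k'=\prod_{i=1}^n u_i^{[\varepsilon b_{ik}]_+}=:M.$$
Hence $\mathbf u'$ is a chart and $\langle\mathbf u'\rangle=\langle\mathbf u\rangle$. By (2), we have $b'_{k0}=-b_{k0}$, and $b'_{i0}=b_{i0}+[\varepsilon b_{ik}]_+b_{k0}$ for $i\ne k$. So the right side of (3) is multiplied by $(M/(u_ku_k'))^{b_{k0}}=1$.

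* **Case II: $b_{k0}=0$.** Then $q$ does not appear as a factor in (1), and $\mathbf u\to\mathbf u'$ is an exchange at $k$. Column $0$ is unchanged and $u_k$ has exponent zero in (3), so (3) persists.

This proves the claim. Call the charts $\mathbf u$ obtained in this way *limit charts*. If we mutate only in $J$, then only Case II occurs and $\mathbf X$ does not depend on $q$. Thus every $J$-cluster is a limit chart.

**Step 2: the Laurent phenomenon passes to the limit.** We show that

$$\mathbf v\subseteq L(\mathbf u)\quad\text{for any two limit charts }\mathbf u,\mathbf v.\tag{4}$$

Let $\mathbf u$ and $\mathbf v$ come from the clusters $(q,\mathbf X)$ and $(q,\mathbf Y)$. By (L), we can write $Y_i$ as a finite sum
$$Y_i=\sum_{a\ge a_0}q^a\,\ell_a(\mathbf X),$$
where the $\ell_a$ are integer Laurent polynomials and $\ell_{a_0}\ne0$. As $\mathbf u$ is a chart, $\ell_{a_0}(\mathbf u)\neq0$. So $Y_i$ has order exactly $a_0$ at $q=0$. Its value $v_i$ there is finite and nonzero. Hence $a_0=0$ and $v_i=\ell_0(\mathbf u)$, which proves (4).

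Taking $\mathbf X=\mathbf x$ also shows that each $Y_i$ is a polynomial in $q$ over $L(\mathbf x)$.

**Step 3: every limit chart $\mathbf u$ satisfies $\langle\mathbf u\rangle=\langle\mathbf s\rangle$ for some $J$-cluster $\mathbf s$.**

First observe a consequence of such an equality. Let $\gamma_j:\langle\mathbf s\rangle\to\mathbb Z$ give the exponent of $s_j$ in the basis $\mathbf s$. For $j\in J$, the cluster $\mu_j\mathbf s$ is a limit chart. So (4) and Lemma 1(a) give

$$\gamma_j(u_i)\ge0\qquad(j\in J,\ i\in[n]).\tag{5}$$

We prove the assertion by induction on the number of mutations, starting from $\mathbf u=\mathbf s=\mathbf x$. In Case I we keep the same $\mathbf s$.

In Case II, let $\alpha:\langle\mathbf u\rangle\to\mathbb Z$ give the exponent of $u_k$ in the basis $\mathbf u$. Its values on $\mathbf s$ satisfy:

* $\alpha(s_j)=0$ for $j\notin K$, since then $s_j=x_j=u_j$ and $j\ne k$;
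* $\alpha(s_r)=\alpha(x_r)=b_{k0}=0$, by (3);
* $\alpha(s_j)\ge0$ for $j\in J$, by Lemma 1(a), since $s_j\in L(\mathbf u')$ by (4).

Applying $\alpha$ to $u_i=\prod_j s_j^{\gamma_j(u_i)}$ therefore gives

$$\delta_{ik}=\sum_{j\in J}\alpha(s_j)\,\gamma_j(u_i),$$

and every factor on the right is a nonnegative integer. The equation for $i=k$ yields an index $j\in J$ with $\alpha(s_j)=\gamma_j(u_k)=1$. For this $j$, the equations for $i\ne k$ force $\gamma_j(u_i)=0$.

Thus $\gamma_j$ and $\alpha$ agree on the basis $\mathbf u$, so they are equal. Their common kernel is
$$H=\langle s_i:i\ne j\rangle=\langle u_i:i\ne k\rangle,$$
and $u_k\in s_jH$. Put $\mathbf s'=\mu_j\mathbf s$, which is again a $J$-cluster. By (4), Lemma 1(b) applies and gives $u_k'\in s_j'H$. Hence $\langle\mathbf u'\rangle=\langle\mathbf s'\rangle$, completing the induction.

**Step 4: the bound.** Choose a variable $W=X_i$ from Step 1 with $W(1)=w$, where we display only the dependence on $q$. Put $m=W(0)$. By Step 3 and (5), $m$ is a Laurent monomial of the required form.

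By (S), $W=N/D$, where $N$ and $D$ are nonzero polynomials in $q$ and $\mathbf x$ with nonnegative coefficients. Let $e=\deg_qN$. For every real $c\ge1$, on the whole orthant $\mathbf x\in\mathbb R^n_{>0}$ we have
$$0<W(c)\le \frac{c^eN(1)}{D(1)}=c^e\,w.$$
By Step 2, $W$ is a polynomial in $q$, say of degree $d$. By Lagrange interpolation, $W(0)$ is a linear combination of $W(1),\dots,W(d+1)$ with constant coefficients. Hence $m/w$ is bounded. ∎

**Example.** Take type $A_2$ with $b_{12}=1$, $r=1$ and $J=\{2\}$. The $J$-clusters are $(x_1,x_2)$ and $(x_1,x_2')$, where $x_2'=(1+x_1)/x_2$. Mutating at $1,2,1$ gives Cases I, II, I, with limit charts
$$(1/x_1,\ x_2),\qquad(1/x_1,\ x_2'/x_1),\qquad(x_2',\ x_2'/x_1).$$

## 4. Recognizing clusters

**Lemma 3.** *Let $w$ be a cluster variable, $\mathbf s$ a cluster and $m\in\langle\mathbf s\rangle$, with $m/w$ bounded. Suppose that $m\in L(\mathbf y)$ for some positive chart $\mathbf y$ containing $w$. Then $w\in\mathbf s$.*

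*Proof.* The element $m/w$ lies in $L(\mathbf y)$ and is bounded on the orthant of $\mathbf y$. Such a Laurent polynomial is constant: substitute $y_i=\exp(\lambda_i\tau)$ with the $\lambda_i$ linearly independent over $\mathbb Q$, and let $\tau\to\pm\infty$. So $m=cw$ for a positive integer $c$. Since $w=m/c$ lies in $L(\mathbf s)$, we get $c=1$.

By (L) and Lemma 1(a), a cluster variable that is a Laurent monomial in a cluster has no negative exponents in that cluster. Hence $w=\prod_i s_i^{g_i}$ with all $g_i\ge0$.

Choose a cluster $\mathbf t$ containing $w$. Each $s_i$ with $g_i>0$ divides the unit $w$ in $L(\mathbf t)$, so it lies in $\pm\langle\mathbf t\rangle$. The sign is $+$ by (S). By the preceding paragraph, such an $s_i$ is an ordinary monomial in $\mathbf t$, and it is not constant. Since $w$ has degree one in $\mathbf t$, it follows that $w=s_i$ for some $i$. ∎

**Proof of Theorem B.** Let $\mathbf y\subseteq\mathcal X$ be a positive chart. Choose a seed $(\mathbf x,B)$ of $\mathcal A$ and a set $K\subseteq[n]$, with $|K|$ as small as possible, such that

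* $x_i\in\mathbf y$ for all $i\notin K$, and
* every element of $\mathbf y$ belongs to some $K$-cluster.

Such a choice exists, because $K=[n]$ satisfies both conditions. If $K=\varnothing$, then $\mathbf x=\mathbf y$ up to order, and we are done.

Otherwise, pick $z\in\mathbf y$ different from all $x_i$ with $i\notin K$. Replace $(\mathbf x,B)$ by a $K$-seed containing $z$. This preserves both conditions, and now $z=x_r$ for some $r\in K$. Put $J=K\setminus\{r\}$, so that $x_i\in\mathbf y$ for all $i\notin J$.

Given $w\in\mathbf y$, take $\mathbf s$ and $m$ from Lemma 2. Every $s_i$ lies in $L(\mathbf y)$. Negative exponents in $m$ occur only on the variables $s_i=x_i$ with $i\notin J$, and these belong to $\mathbf y$. So $m\in L(\mathbf y)$, and Lemma 3 puts $w$ in the $J$-cluster $\mathbf s$.

Thus $J$ satisfies both conditions, contradicting the minimality of $|K|$. ∎

## 5. Unistructurality and automorphisms

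We need one standard observation (compare [ASS12, BP18]).

**Lemma 4.** *If the seeds $(\mathbf y,B)$ and $(\mathbf y,C)$ have the same $n$ exchange relations (1), then every sequence of mutations produces the same cluster from both.*

*Proof.* The right side of (1) determines column $k$ up to sign. So $c_{ik}=\varepsilon_kb_{ik}$ with $\varepsilon_k=\pm1$. If $b_{ik}\ne0$, then both $b_{ik}b_{ki}$ and $c_{ik}c_{ki}$ are negative, so $\varepsilon_i=\varepsilon_k$. Hence, after relabelling, $B=B_1\oplus B_2$ and $C=B_1\oplus(-B_2)$. This relation between the matrices is preserved by (2), and matrices so related give the same exchange relations. ∎

**Proof of Theorem A.** *Part 1.* Let $(\mathbf y,C)$ be a seed that generates the set $\mathcal X$. Its ambient field is generated by $\mathcal X$, so it is $\mathcal F$, and the rank is $n$. By (L) and (S) applied to this seed, $\mathbf y$ is a positive chart for $\mathcal A$. By Theorem B, $\mathcal A$ has a seed $(\mathbf y,B)$.

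Let $P/y_k$ and $P^*/y_k$ be the variables obtained by mutating these two seeds at $k$. Both lie in $\mathcal X$, so by (L) each is a Laurent polynomial in the mutated cluster containing the other. Lemma 1(b), with $\mathbf s=\mathbf u=\mathbf y$, shows that $P^*/P\in\langle\mathbf y\rangle$. Neither of the polynomials $P$ and $P^*$ is divisible by any $y_i$, so $P=P^*$.

By Lemma 4, the two seeds give the same cluster along every mutation sequence. In particular, they have the same clusters and the same exchange graph.

*Part 2.* Let $(\mathbf x,B)$ be a seed of $\mathcal A$ and $f$ an automorphism of $\mathcal F$. Applying $f$ to (1) shows that $f$ carries the iterated mutations of $(\mathbf x,B)$ to those of $(f(\mathbf x),B)$. So the latter seed generates the set $f(\mathcal X)$.

Suppose that $f(\mathcal X)=\mathcal X$. Then $f(\mathcal A)=\mathcal A$. The proof of Part 1, applied to $(f(\mathbf x),B)$, shows that $f(\mathbf x)$ is a cluster of $\mathcal A$ whose mutation at $k$ in $\mathcal A$ is $f(\mu_k\mathbf x)$. Thus $f$ restricts to a cluster automorphism, and the defining condition holds at every cluster.

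Conversely, let $f$ be a cluster automorphism, with the defining condition holding at the seed $(\mathbf x,B)$. Extend $f$ to $\mathcal F=\operatorname{Frac}\mathcal A$. The condition says that $(f(\mathbf x),B)$ has the same exchange relations as a seed of $\mathcal A$ with cluster $f(\mathbf x)$. By Lemma 4, it generates $\mathcal X$. Hence $f(\mathcal X)=\mathcal X$. ∎

## 6. Denominators

This section is not needed for Theorem A.

**Proof of Theorem C.** Let $(\mathbf x,B)$ be any seed of $\mathcal A$ with $x_r=z$. Put $K=[n]$ and $J=[n]\setminus\{r\}$.

We first check that the property "$w$ has no $z$ in its denominator" is the same for all $J$-clusters $\mathbf t$. By (L), it is equivalent to $w$ lying in the local ring $\mathbb Q[\mathbf t]_{(z)}$. Let $\mathbf t'=\mu_j\mathbf t$ with $j\in J$. The right side of (1) is not divisible by $z$, so every entry of $\mathbf t'$ other than $z$ is a unit of this local ring. Hence the property for $\mathbf t'$ implies the property for $\mathbf t$. The converse follows by symmetry.

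Now take $\mathbf s$ and $m=\prod_i s_i^{g_i}$ from Lemma 2.

*1 ⇒ 2.* Let $\mathbf y$ be a cluster containing $z$ and $w$. Only $z$ can have a negative exponent in $m$, so $m\in L(\mathbf y)$. By Lemma 3, $w\in\mathbf s$. Thus $w$ has no $z$ in its denominator with respect to $\mathbf s$, and hence with respect to $\mathbf x$.

*2 ⇒ 3* is trivial.

*3 ⇒ 1.* Take $\mathbf x$ to be the cluster given by condition 3. Then $w$ has no $z$ in its denominator with respect to $\mathbf s$. Set $s_i=1$ for $i\ne r$ and let $z\to0^+$. Then $w$ stays bounded. Since $m/w$ is bounded, so is $m=z^{g_r}$, and therefore $g_r\ge0$. So $m$ is a product of cluster variables, and it lies in $L(\mathbf y)$ for any cluster $\mathbf y$ containing $w$. By Lemma 3, $w$ belongs to $\mathbf s$, which also contains $z$. ∎
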